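\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,style=plain]{thm}
\declaretheorem[name=Proposition,style=plain,numberwithin=section]{prop}
\declaretheorem[name=Lemma,style=plain,sibling=prop]{lem}
\declaretheorem[name=Definition,style=definition,sibling=prop]{defn}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
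\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\slot}{\,\cdot\,}

\title{Generic vacuum spacetimes satisfy the generic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generic condition of the Hawking--Penrose theorem holds in the maximal development of generic vacuum initial data, on every manifold of dimension at least three and for every cosmological constant. On a compact manifold it holds for an open and dense set of data. We also find the optimal bound on the generic order of vanishing of tidal curvature along geodesics, with and without the field equations. As part of the proof we show that data without Killing fields are dense, with no assumption on the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}
One hypothesis of the Hawking--Penrose singularity theorem \cite[Chapter 8]{HawkingEllis} is the \emph{generic condition}: every inextendible causal geodesic must have a tangent vector \(X\) with \(X^eX^fX_{[a}R_{b]ef[c}X_{d]}\neq0\). The name expresses the expectation that only exceptional spacetimes violate it.

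Beem and Harris \cite{BeemHarris} justified the name within a single tangent space. Larsson \cite{Larsson}, adapting a transversality method of Rendall \cite{Rendall}, proved that the condition holds on a residual set of Lorentzian metrics in the Whitney \(C^k\)-topology, with \(k\) depending on the dimension. This is the strongest earlier result known to us. It gives no information about solutions of the vacuum equations, which form a nowhere dense set of metrics, and Larsson raises the problem of proving genericity within a class such as the Ricci flat metrics.

We will solve this problem for globally hyperbolic vacuum spacetimes, parametrized by their initial data. There are two difficulties. A vacuum metric cannot be perturbed freely near a point, and the space of solutions can be singular at spacetimes with Killing fields.

\begin{defn}
Let \((M,g)\) be a Lorentzian manifold with curvature tensor \(R\), and let \(r\geq0\). A vector \(X\neq0\) is \emph{\(r\)-nongeneric} if the forms \((\nabla_X^jR)(\slot,X,\slot,X)\), \(0\leq j\leq r\), vanish on \(X^\perp\). Here \(\nabla_X^j\) is the \(j\)th derivative along the geodesic with initial velocity \(X\). The vector is \emph{generic} if it is not \(0\)-nongeneric.
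\end{defn}
By \cite[Proposition 2.2]{BeemHarris} this agrees with the index expression above and with the definition in \cite{Larsson}. If \(\dot c(0)\) is not \(r\)-nongeneric for a geodesic \(c\), then Taylor's theorem in a parallel frame shows that \(\dot c(s)\) is generic for all small \(s\neq0\).

\begin{defn}
Fix \(\Lambda\in\R\) and a connected manifold \(\Sigma\) without boundary. Let \(\cC\) be the set of pairs \(x=(h,K)\), consisting of a smooth Riemannian metric and a smooth symmetric \(2\)-tensor on \(\Sigma\), which solve the vacuum constraints
\[
\Phi(h,K):=\bigl(\Scal_h-|K|^2+(\tr K)^2-2\Lambda,\ 2(\dv K-d\tr K)\bigr)=0.
\]
The maximal globally hyperbolic development of \(x\in\cC\) is denoted by \(M_x\).
\end{defn}

\begin{defn}
A \emph{KID} (Killing initial datum) of \(x\) is a nonzero pair \((N,Y)\), consisting of a function and a vector field, in the kernel of the formal adjoint \(D\Phi(x)^*\). It is \emph{causal} if \(N\geq|Y|\) everywhere.
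\end{defn}
KIDs correspond to nonzero Killing fields of \(M_x\). We use both the compact-open and the Whitney \(C^\infty\)-topology on \(\cC\); they coincide when \(\Sigma\) is compact. Appendix~\ref{app} collects this background.

\begin{restatable}[Generic vacuum spacetimes satisfy the generic condition]{thm}{mainthm}\label{thm:main}
Let \(n\geq4\), let \(\Sigma\) be a connected manifold of dimension \(n-1\), let \(\Lambda\in\R\), and put
\[
r=\left\lfloor\frac{4(n-1)}{n(n-3)}\right\rfloor.
\]
Let \(G\) be the set of \(x\in\cC\) such that \(M_x\) has no \(r\)-nongeneric vector.
\begin{itemize}
\item[(a)] In the compact-open topology, \(G\) is a dense \(G_\delta\) subset of \(\cC\).
\item[(b)] In the Whitney topology, \(G\) is a \(G_\delta\) set whose closure contains every \(x\) without a causal KID.
\item[(c)] The generic condition holds in \(M_x\) for all \(x\) in a Whitney open set containing \(G\). If \(\Sigma\) is compact, it therefore holds on an open and dense subset of \(\cC\).
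\end{itemize}
\end{restatable}
For \(x\in G\), the tangent of every timelike, lightlike or spacelike geodesic of \(M_x\) is thus generic outside a discrete set of parameters. The assumption \(n\geq4\) is necessary, since three-dimensional vacuum metrics have constant curvature and no generic lightlike vectors.

The exception in (b) cannot be omitted. For \(\Lambda=0\), all data in a small Whitney neighborhood of the Euclidean data on \(\R^3\) have zero mass, so their developments are flat \cite{SchoenYau}. The exception does not occur when \(\Sigma\) contains a closed trapped surface, because the inner product of its mean curvature vector with a Killing field integrates to zero \cite{MarsSenovilla}.

The singular points of \(\cC\) are dealt with by the following theorem.
\begin{thm}[Generic data have no KIDs]\label{thm:kids}
Let \(\Sigma\) be connected of dimension at least \(3\), and let \(\Lambda\in\R\). The set \(\cC_0\subseteq\cC\) of data without KIDs is open and dense in the compact-open topology. Its Whitney closure contains every \(x\) without a causal KID.
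\end{thm}
Beig, Chru\'sciel and Schoen \cite[Theorem 1.3]{BCS} proved density, in H\"older topologies, for asymptotically flat data and for certain data of constant mean curvature. They singled out the removal of the mean curvature assumption on compact manifolds as the most notable problem left open by their work. Theorem~\ref{thm:kids} removes it for smooth data.

Without the field equations, our argument gives the following form of Larsson's theorem.
\begin{thm}[Unconstrained metrics]\label{thm:all}
Let \(M\) be a manifold of dimension \(n\geq3\) and put \(r=\lfloor4/(n-2)\rfloor\). The set of Lorentzian metrics with no \(r\)-nongeneric vector is open and dense in the Whitney \(C^k\)-topology for \(r+2\leq k\leq\infty\). It has a Whitney \(C^2\)-neighborhood in which every inextendible geodesic of every metric has a generic tangent vector.
\end{thm}
In Section~\ref{sec:optimal} we show that \(r\) cannot be lowered in Theorem~\ref{thm:main} or Theorem~\ref{thm:all}. The values compare as follows.
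\[
\begin{array}{l|ccccc}
n&3&4&5&6&\geq7\\ \hline
\text{all metrics, as stated in \cite{Larsson}}&6&3&2&2&1\\
\text{all metrics, Theorem~\ref{thm:all}}&4&2&1&1&0\\
\text{vacuum, Theorem~\ref{thm:main}}&-&3&1&1&0
\end{array}
\]
The proof in \cite{Larsson} actually gives one order less than its statement. The new parts of Theorem~\ref{thm:all} are therefore openness, the \(C^2\) assertion, the order for \(n=3\), and optimality.

Our main tool is a family of high-frequency linearized gravitational waves. To first order they move the curvature in enough directions for a dimension count like the one in \cite{Larsson}. To second order they act as null dust, as is well known \cite{Isaacson,Touati}, and we use this to cancel the quadratic obstructions caused by Killing fields. For constant mean curvature these obstructions were analyzed by Arms, Marsden and Moncrief \cite{AMM}. Near flat data, quadratic terms have been used to adjust conserved charges in \cite{CzimekRodnianski,MaoOhTao,LeFloch}.

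\subsection{Notation}
We put \(d=n-1\) and write \(\nu\) for the future unit normal of a Cauchy surface. A \emph{domain} is a compact connected \(d\)-dimensional submanifold \(\Omega\subseteq\Sigma\) with smooth, possibly empty, boundary. For integers \(s\geq0\), let \(\cX_s\) be the space of variations \((\delta h,\delta K)\in H^{s+2}\times H^{s+1}\) on \(\Sigma\) which are supported in \(\Omega\). Let \(\cY_s\) be the space of \(H^s\) sections of \(\R\oplus T^*\Sigma\) supported in \(\Omega\). The index \(\infty\) indicates smooth sections.

Given \(x\in\cC\), we write \(A=D\Phi(x)\) and \(\cZ(\Omega)=\cX_\infty\cap\ker A\). The kernel of \(A^*\) on the interior of \(\Omega\) is denoted by \(\cK(\Omega)\). It is finite-dimensional, and is paired with \(\cY_0\) by integration. The trace-free symmetric forms on a nondegenerate space \(E\) are denoted by \(S^2_0E\).

\section{Local deformations of initial data}\label{sec:deform}
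The purpose of this section is to reduce the constraints near \(x\in\cC\) to finitely many equations, using deformations supported in a domain \(\Omega\). Reductions of this kind go back to \cite{CorvinoSchoen,ChruscielDelay}. We need smooth dependence on parameters, and give a proof based on the solution operators of Mao and Tao \cite{MaoTao}.

Choose a subspace \(V\subseteq\cY_\infty\) which the pairing identifies with \(\cK(\Omega)^*\). A KID cannot vanish on an open set, so \(V\) may be taken to be supported in any given ball in \(\Omega\). Let \(\Pi\colon\cY_0\to V\) be the projection along the annihilator of \(\cK(\Omega)\).

\begin{lem}\label{lem:inverse}
We have \(A\cX_0=\ker\Pi\). There is an operator \(S\), bounded \(\cY_s\to\cX_s\) for all \(s\), such that \(AS=1-\Pi\). Moreover \(S=S_0+S_1\), where \(S_0\) is pseudodifferential with components of orders \(-2\) and \(-1\), and \(S_1\) is bounded \(\cY_s\to\cX_{s+1}\).
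\end{lem}
\begin{proof}
Change variables to \(H=\delta h-(\tr\delta h)h\) and \(\pi=2(\delta K-(\tr\delta K)h)\), and raise indices. In a chart, \(A\) then equals \((\partial_i\partial_jH^{ij},\partial_i\pi^{ij})\) up to terms which map \(\cX_s\) to \(\cY_{s+1}\). By \cite[Section 2]{MaoTao}, these two operators on symmetric tensors have fundamental solutions which are homogeneous of degrees \(2-d\) and \(1-d\), smooth away from the origin, and supported in any prescribed solid convex cone.

Cover \(\Omega\) by finitely many charts in which it is either the whole chart or a half-space, and take cones pointing into the half-space. Patching the convolution operators with a partition of unity and cutoffs gives a pseudodifferential operator \(S_0\colon\cY_s\to\cX_s\) with compactly supported kernel. It satisfies \(AS_0=1+T\) with \(T\colon\cY_s\to\cY_{s+1}\).

Thus \(1+T\) is Fredholm of index zero on \(\cY_0\), and \(A\cX_0\) is closed. Smooth sections supported in the interior of \(\Omega\) are dense in \(\cX_0\), so the annihilator of \(A\cX_0\) is \(\cK(\Omega)\). Hence \(A\cX_0=\ker\Pi\).

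The dense subspace \(A\cX_\infty+V\) contains a complement of the range of \(1+T\). We can therefore choose finite rank operators \(F_1\colon\cY_0\to\cX_\infty\) and \(F_2\colon\cY_0\to V\) such that \(A(S_0+F_1)+F_2=1+T'\) is invertible on \(\cY_0\). Since \(T'\) gains a derivative, the identity \((1+T')^{-1}=1-T'(1+T')^{-1}\) shows inductively that \((1+T')^{-1}-1\) maps \(\cY_s\) to \(\cY_{s+1}\). Take \(S=(S_0+F_1)(1+T')^{-1}\).
\end{proof}

\begin{lem}\label{lem:reduction}
Let \(U\subseteq\cZ(\Omega)\) be a finite-dimensional subspace. For small \(u\in U\) there are pairs \(x_u=x+u+O(|u|^2)\), with \(x_u-x\in\cX_\infty\) depending smoothly on \(u\), such that \(\Phi(x_u)\in V\).
\end{lem}
\begin{proof}
Write \(\Phi(x+w)=Aw+\cN(w)\). For \(w=(\delta h,\delta K)\) we have
\[
\cN(w)=b(\delta h)\cdot(\nabla^2\delta h,\nabla\delta K)+c(\delta h,\nabla\delta h,\delta K),
\]
where \(b\) and \(c\) are smooth and vanish at \(0\) to first and second order, respectively. Fix \(s_0>d/2+1\). The implicit function theorem in \(\cY_{s_0}\) gives a unique small solution \(f=f(u)=O(|u|^2)\) of
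\begin{equation}\label{eq:fixed}
f+\cN(u+Sf)=0.
\end{equation}
Then \(x_u=x+u+Sf\) satisfies \(\Phi(x_u)=-\Pi f\in V\).

To prove smoothness, suppose that \(f\in\cY_s\) with \(s\geq s_0\). Then \(b\in H^{s+2}\), and \eqref{eq:fixed} gives \((1+bP)f\in H^{s+1}\), where \(P=(\nabla^2,\nabla)S_0\) is pseudodifferential of order zero. Let \(D\) be a composition of \(s\) covariant derivatives along vector fields. The commutator \([D,P]\) has order \(s-1\). By the Leibniz rule and the Sobolev product estimates, \([D,bP]\) therefore maps \(H^s\) to \(H^1\). Hence \((1+bP)Df\in H^1\). For \(u\) in a neighborhood of \(0\) which is independent of \(s\), the norm \(\|b\|_{C^1}\) is so small that \(1+bP\) is invertible on both \(L^2\) and \(H^1\). It follows that \(Df\in H^1\), so \(f\in\cY_{s+1}\). By induction \(f\) is smooth.

The derivative of the left side of \eqref{eq:fixed} with respect to \(f\) is \(1+bP\) plus an operator gaining one derivative. It is invertible on \(\cY_{s_0}\), and by the same regularity argument it is invertible on each \(\cY_s\), \(s\geq s_0\). The implicit function theorem in \(\cY_s\) and uniqueness in \(\cY_{s_0}\) show that \(u\mapsto f(u)\) is smooth into each \(\cY_s\).
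\end{proof}

\begin{defn}
Define a symmetric bilinear map \(Q\) on \(\cZ(\Omega)\), with values in \(\cK(\Omega)^*\), by
\[
Q(u,v)(\xi)=\frac12\int_\Omega\langle D^2\Phi(x)(u,v),\xi\rangle,
\]
and write \(Q(u)=Q(u,u)\). We call \(u\) \emph{regular} if \(Q(u,\slot)\) is surjective.
\end{defn}

\begin{lem}\label{lem:regular}
Let \(u\in\cZ(\Omega)\) be regular.
\begin{itemize}
\item[(a)] If \(x_t=x+tu+O(t^2)\) is any smooth curve of pairs, then \(D\Phi(x_t)^*\) has trivial kernel on \(\Omega\) for small \(t\neq0\).
\item[(b)] If \(Q(u)=0\), there is such a curve in \(\cC\) with \(x_t=x\) outside \(\Omega\).
\end{itemize}
\end{lem}
\begin{proof}
Choose a finite-dimensional \(U\subseteq\cZ(\Omega)\), containing \(u\), on which \(Q(u,\slot)\) is surjective. As \(t\to0\), the operators
\[
\cX_0\oplus U\to\cY_0,\qquad(w,v)\mapsto D\Phi(x_t)(w+v/t)
\]
converge in norm to \((w,v)\mapsto Aw+D^2\Phi(x)(u,v)\). The limit is surjective by Lemma~\ref{lem:inverse}. So \(D\Phi(x_t)\colon\cX_0\to\cY_0\) is surjective for small \(t\neq0\), which proves (a).

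For (b), use Lemma~\ref{lem:reduction}. The map \((t,v)\mapsto t^{-2}\Phi(x_{tv})\in V\cong\cK(\Omega)^*\) extends smoothly to \(t=0\), where it equals \(Q(v)\). By the implicit function theorem it vanishes along a smooth curve \((t,v(t))\) with \(v(0)=u\). The curve \(x_{tv(t)}\) has the required properties.
\end{proof}

\section{Oscillating solutions of the linearized constraints}
We now construct high-frequency elements of \(\cZ(\Omega)\) and use them to find regular zeros of \(Q\).

\begin{lem}\label{lem:wave}
Let \(\phi\) be a real function with \(d\phi\neq0\) on a domain \(\Omega\). Let \(a\) be a real symmetric \(2\)-tensor, supported in the interior of \(\Omega\), with \(\tr a=0\) and \(a(\nabla\phi,\slot)=0\). For each \(m\) there are elements \(u_\lambda\) of the complexification of \(\cZ(\Omega)\) such that, as \(\lambda\to\infty\),
\[
u_\lambda=e^{i\lambda\phi}\sum_{j=0}^J\lambda^{-j}(a_j,\lambda b_j)+O_{C^m}(\lambda^{-m}),\qquad(a_0,b_0)=\Bigl(a,-\frac i2|d\phi|\,a\Bigr).
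\]
Here \(a_j\) and \(b_j\) are smooth and independent of \(\lambda\).
\end{lem}
\begin{proof}
The expression \(e^{-i\lambda\phi}A\bigl(e^{i\lambda\phi}(\alpha,\lambda\beta)\bigr)\) is a quadratic polynomial in \(\lambda\) with leading coefficient
\[
\bigl(|d\phi|^2\tr\alpha-\alpha(\nabla\phi,\nabla\phi),\ 2i(\beta(\nabla\phi,\slot)-(\tr\beta)\,d\phi)\bigr).
\]
This bundle map is surjective and annihilates \((a_0,b_0)\). We can therefore choose \((a_j,b_j)\) recursively, supported in the support of \(a\), so that the finite sum \(\tilde u_\lambda\) satisfies \(\|A\tilde u_\lambda\|_{H^s}=O(\lambda^{s+1-J})\). Put \(u_\lambda=\tilde u_\lambda-SA\tilde u_\lambda\). Then \(Au_\lambda=\Pi A\tilde u_\lambda=0\), and the error bound follows from Sobolev embedding when \(J\) is large.
\end{proof}

For an interior point \(p\) of a domain \(\Omega\) and a unit vector \(e\in T_p\Sigma\), define \(\ell_{p,e}\in\cK(\Omega)^*\) by \(\ell_{p,e}(N,Y)=N(p)-h(Y,e)\).

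\begin{lem}\label{lem:charges}
Let \(w_0\in\cZ(\Omega)\), and let \(e_1,\dots,e_m\) be unit vectors at distinct interior points \(p_1,\dots,p_m\). Put \(q_0=Q(w_0)\) and \(q_i=-\ell_{p_i,e_i}\). There are \(w_1,\dots,w_m\in\cZ(\Omega)\), supported in arbitrarily small balls around these points, such that \(Q(w_i,w_j)\) is arbitrarily close to \(\delta_{ij}q_i\) for \(0\leq i,j\leq m\).
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:wave} in a small ball around \(p_i\), with \(\nabla\phi(p_i)=e_i\) and \(\frac14\int|a|^2|d\phi|^2=1\). Such an \(a\) exists because \(d\geq3\). Let \(w_i=\lambda^{-1}\operatorname{Re}u_\lambda\). Its leading terms are
\[
\delta h=\lambda^{-1}a\cos\lambda\phi,\qquad\delta K=\tfrac12|d\phi|\,a\sin\lambda\phi.
\]
Traces of \(a\) and contractions of \(a\) with \(d\phi\) vanish. Up to \(O(\lambda^{-1})\), the quadratic part of \(\Phi\) at \(w_i\) is therefore
\[
\Bigl(\langle\delta h,\Delta\delta h\rangle+\tfrac34|\nabla\delta h|^2-|\delta K|^2,\quad\delta K^{jk}\nabla\delta h_{jk}+2\,\delta h^{jk}\nabla\delta K_{jk}\Bigr).
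\]
The two components converge weakly to \((-\frac12+\frac38-\frac18)|a|^2|d\phi|^2\) and \((-\frac14+\frac12)|a|^2|d\phi|\,d\phi\). Thus
\[
\lim_{\lambda\to\infty}Q(w_i)(N,Y)=-\frac14\int|a|^2|d\phi|^2\Bigl(N-\frac{d\phi(Y)}{|d\phi|}\Bigr),
\]
and this functional is close to \(q_i\) if the ball is small. If the balls are disjoint, then \(Q(w_i,w_j)=0\) for distinct \(i,j\geq1\). Finally \(Q(w_0,w_i)\to0\), since \(w_i\to0\) as a distribution.
\end{proof}

\begin{prop}\label{prop:zero}
Let \(\Omega\) be a domain.
\begin{itemize}
\item[(a)] The space \(\cZ(\Omega)\) has a regular element.
\item[(b)] Suppose that \(w_0\in\cZ(\Omega)\) satisfies \(Q(w_0)(\xi)>0\) for every causal KID \(\xi\) on \(\Omega\). Then there are \(w_1,\dots,w_m\in\cZ(\Omega)\), which may be chosen to vanish near a given point, such that \(c\mapsto Q(\sum_{i=0}^mc_iw_i)\) has a zero where its derivative is surjective. In particular \(Q\) has a regular zero.
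\end{itemize}
\end{prop}
\begin{proof}
The \(\ell_{p,e}\) span \(\cK(\Omega)^*\). Choose finitely many which span, and move their base points slightly to make them distinct. With \(w_i\) from Lemma~\ref{lem:charges}, the element \(w_1+\dots+w_m\) is regular. This proves (a).

In (b), no \(\xi\neq0\) satisfies both \(q_0(\xi)\leq0\) and \(-\ell_{p,e}(\xi)\leq0\) for all \(p,e\), since the latter inequalities say that \(\xi\) is causal. The convex cone generated by \(q_0\) and the \(-\ell_{p,e}\) thus lies in no half-space, so it is all of \(\cK(\Omega)^*\). Finitely many generators \(q_0,\dots,q_m\) suffice. This is an open condition, so we may assume that the \(p_i\) are distinct from each other and from the given point.

Writing \(-\sum q_i\) as a nonnegative combination of the \(q_i\), we find \(c_i>0\) with \(\sum c_i^2q_i=0\). The derivative of \(c\mapsto\sum c_i^2q_i\) is surjective at this zero. Such a zero persists under small changes of the coefficients of a quadratic map, so Lemma~\ref{lem:charges} completes the proof.
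\end{proof}

\section{Removal of Killing fields}
When there is no causal KID we can take \(w_0=0\) in Proposition~\ref{prop:zero}. On a compact manifold the remaining data are rigid enough for \(w_0\) to be written down, as we will now show. For related results on timelike symmetries, see \cite{GallowayVega}.

\begin{prop}\label{prop:rigid}
Suppose that \(\Sigma\) is compact and that \(x\in\cC\) has a causal KID \((N,Y)\). Then \(\Lambda=0\), and \(x\) has a globally hyperbolic development isometric to a product \((\R\times\Sigma',-d\tau^2+h')\).
\end{prop}
\begin{proof}
At a zero of \(N\), the inequality \(N\geq|Y|\) would force the \(1\)-jet of \((N,Y)\) to vanish. Hence \(N>0\). On \(\R\times\Sigma\) consider
\[
g=-N^2dt^2+h_{ij}(dy^i+Y^idt)(dy^j+Y^jdt).
\]
Near \(t=0\) this is the metric of \(M_x\), written using the flow of the Killing field. Since \(g\) is independent of \(t\), it is vacuum everywhere, and since \(\Sigma\) is compact the level sets of \(t\) are Cauchy surfaces. The Killing field \(\xi=\partial_t\) is future causal.

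\emph{Step 1: \(\Lambda=0\) and \(\xi\) has constant length.}
Put \(F_{ab}=\nabla_a\xi_b\) and \(f=-g(\xi,\xi)\geq0\). By Stokes' theorem, the divergence of a \(2\)-form has zero flux through \(\Sigma\). As \(\nabla^aF_{ab}=-\frac{2\Lambda}{n-2}\xi_b\), we obtain \(\Lambda\int N=0\), so \(\Lambda=0\). We then have
\begin{equation}\label{eq:killing}
\xi^bF_{bc}=\tfrac12\nabla_cf,\qquad\Box f=-2F_{ab}F^{ab}.
\end{equation}
It follows that the Maxwell stress tensor \(T_{ab}=F_{ac}F_b{}^c-\frac14F_{cd}F^{cd}g_{ab}\) satisfies
\[
T_{ab}\xi^b=\nabla^c\Bigl(\tfrac12fF_{ac}+\tfrac18(\xi_a\nabla_cf-\xi_c\nabla_af)\Bigr).
\]
Hence \(\int_\Sigma T(\nu,\xi)=0\). By the dominant energy property of \(T\), the integrand is nonnegative, and it is positive wherever \(f>0\) and \(F\neq0\). So \(F\) and \(df\) vanish on \(\{f>0\}\), and \(f\) is constant by connectedness.

\emph{Step 2: if \(f=0\), then \(\theta=-h(Y,\slot)\) is closed.}
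In this case \(\xi^\flat=-\theta\) and \(g=-2\theta\,dt+h\). By \eqref{eq:killing}, \(F\) vanishes on \(\xi^\perp\times\xi^\perp\), so \(\theta\wedge d\theta=0\). Choose local coordinates \((z,y)\) on \(\Sigma\) with \(\theta=W\,dz\) and \(W>0\). Let \(\bar h\) be the metric induced by \(h\) on the leaf \(z=z_0\).

As \(\varepsilon\to0\), the pullbacks of \(g\) by \((t,z,y)\mapsto(t/\varepsilon,z_0+\varepsilon z,y)\) converge smoothly to the warped product \(\bar h-2W(z_0,y)\,dz\,dt\), which is therefore Ricci flat. On the leaf this means that \(\Delta W=0\) and \(\Ric_{\bar h}=2W^{-1/2}\nabla^2W^{1/2}\). In terms of the leafwise differential \(\beta=d\log W\), these equations read
\[
\dv\beta=-|\beta|^2,\qquad\Ric_{\bar h}=\nabla\beta+\tfrac12\beta\otimes\beta.
\]
The Bochner formula (compare \cite{Case}) now gives
\[
\Delta|\beta|^2+\langle\beta,d|\beta|^2\rangle=2|\nabla\beta|^2+|\beta|^4.
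\]
A different choice of \(z\) multiplies \(W\) by a function of \(z\), so \(|\beta|^2\) is a globally defined smooth function on \(\Sigma\). Evaluating the last equation at its maximum shows that \(\beta=0\). Hence \(d\theta=0\).

\emph{Step 3: there is \(t_0\) such that \(q\in I^+(p)\) whenever \(t(q)-t(p)\geq t_0\).}
We first show that any two points of \(\Sigma\) are joined by the projection of a future timelike curve. If \(f>0\), every smooth path lifts to such a curve when a large multiple of \(\xi\) is added to its velocity. If \(f=0\), the same is true for paths with \(\theta(\dot c)>0\).

Such paths exist by the following standard argument (compare \cite{Calabi}). The closed form \(\theta\) has no zeros, so it is not exact. By adding loops we can join the two points by a smooth path \(c\colon[0,1]\to\Sigma\) with \(I=\int_c\theta>0\). Let \(\psi\) be the flow of a vector field on which \(\theta\) equals \(1\). It preserves \(\theta\). The path \(s\mapsto\psi_{\kappa(s)}(c(s))\), where \(\kappa(s)=sI-\int_0^s\theta(\dot c)\), has the same endpoints as \(c\), and \(\theta\) equals \(I\) on its velocity.

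Fix a point \(o\). We have shown that every orbit of \(\xi\) meets \(I^+(o)\) and \(I^-(o)\). The orbits are causal and \(\Sigma\) is compact, so \(\{\pm t\geq t_0/2\}\subseteq I^\pm(o)\) for some \(t_0\). The claim follows by translation in \(t\).

\emph{Step 4: splitting.}
By Step 3, translation invariance and the reverse triangle inequality, the Lorentzian distance from \(p\) to \(q\) tends to infinity with \(t(q)-t(p)\). A spacetime with a compact Cauchy surface contains an inextendible maximizing causal geodesic \cite[Chapter 8]{BEE}. Along it \(t\) takes all real values, so it is timelike and has infinite length in both directions. Galloway's splitting theorem \cite{Galloway} states that a connected globally hyperbolic spacetime which has \(\Ric\geq0\) on timelike vectors and contains a complete timelike line is a product of the asserted form, with \(h'\) complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kids}]
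For all sufficiently large domains \(\Omega\), the space \(\cK(\Omega)\) consists of the restrictions of global solutions. If \(x\in\cC_0\), then \(A\colon\cX_0\to\cY_0\) is surjective for such an \(\Omega\). This persists for nearby data, so \(\cC_0\) is open.

Suppose that \(x\) has no causal KID. By compactness of the unit sphere in \(\ker A^*\), it has none on a sufficiently large domain. Proposition~\ref{prop:zero}(b) with \(w_0=0\) and Lemma~\ref{lem:regular} give data \(x_t\in\cC_0\) which converge to \(x\) and agree with \(x\) outside a fixed compact set. This proves the Whitney statement.

Suppose that \(\Sigma\) is compact and \(x\) has a causal KID. Let \(x'=(h',0)\) be the data on the compact Cauchy surface \(\Sigma'\) from Proposition~\ref{prop:rigid}. Since \(\Phi(h',th')=(d(d-1)t^2,0)\), the variation \(w_0=(0,h')\) lies in \(\cZ(\Sigma')\), and
\begin{equation}\label{eq:expand}
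Q(w_0)(N,Y)=d(d-1)\int_{\Sigma'}N.
\end{equation}
This is positive for causal KIDs. By Proposition~\ref{prop:zero}(b) and Lemma~\ref{lem:regular}, \(x'\) is a limit of data whose developments have no Killing fields. By Cauchy stability these developments contain Cauchy surfaces whose data converge to \(x\), and those data have no KIDs.

Finally let \(\Sigma\) be noncompact, and let \(x\in\cC\) and a domain \(\Omega'\) be arbitrary. There is an embedding \(\iota\colon\Sigma\to\Sigma\) which is the identity on \(\Omega'\) and whose image misses a ball \(B\). To see this, take a properly embedded tube \([0,\infty)\times D^{d-1}\) disjoint from \(\Omega'\), and on it put
\[
\iota(z,y)=\bigl(\chi(y)\kappa(z)+(1-\chi(y))z,\ y\bigr).
\]
Here \(\chi\) is a cutoff equal to \(1\) near the center of the disk, and \(\kappa\) is bounded with \(\kappa'>0\) and \(\kappa(z)=z\) near \(0\).

Choose a regular \(u\in\cZ(\Omega')\). Apply Lemma~\ref{lem:reduction} on a domain containing \(\Omega'\cup B\), with \(V\) supported in \(B\). Then \(\iota^*x_{tu}\in\cC\). By Lemma~\ref{lem:regular}(a), applied on \(\Omega'\), these data have no KIDs for small \(t\neq0\), and they converge to \(x\) on \(\Omega'\). Since \(\Omega'\) was arbitrary, \(\cC_0\) is dense in the compact-open topology.
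\end{proof}

\section{Surjectivity of the linearized curvature map}\label{sec:surj}
In this section we encode nongenericity as the vanishing of a section of a vector bundle, and show that linearized vacuum perturbations move the section in every direction.

Fix a Lorentzian manifold \((M,g)\) and an auxiliary Riemannian metric. Let \(P^=\) and \(P^{\neq}\) be the manifolds of auxiliary unit vectors which are lightlike and non-lightlike, respectively. Their dimensions are \(2n-2\) and \(2n-1\). Put \(E_X=X^\perp/\R X\) for \(X\in P^=\) and \(E_X=X^\perp\) for \(X\in P^{\neq}\). The metric is nondegenerate on \(E_X\).

\begin{defn}
For a metric \(g'\) close to \(g\), let \(b=(g^{-1}g')^{-1/2}\), which is an isometry from \((TM,g)\) to \((TM,g')\). Let \(\sigma_j(g',X)\in S^2_0E_X\) be the trace-free part of the form induced on \(E_X\) by
\[
\bigl((\nabla')^j_{bX}R'\bigr)(b\slot,bX,b\slot,bX),
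\]
and let \(\sigma=(\sigma_0,\dots,\sigma_r)\).
\end{defn}
If \(bX\) is \(r\)-nongeneric for \(g'\), then \(\sigma(g',X)=0\).

Now let \((M,g)=M_x\). Let \(\cS\) be the space of smooth solutions of the linearized vacuum equations with spatially compact support.

\begin{prop}\label{prop:surj}
For every \(r\) and every \(X\in P^=\cup P^{\neq}\), the map
\[
\cS\to(S^2_0E_X)^{r+1},\qquad\gamma\mapsto\dot\sigma(\gamma,X):=\frac d{dt}\Big|_{t=0}\sigma(g+t\gamma,X)
\]
is surjective.
\end{prop}
\begin{proof}
Let \(X\in T_pM\). Call \((k,a)\) a \emph{polarization} if \(k\neq0\) is a lightlike covector at \(p\) and \(a\) is a trace-free symmetric form on \(T_pM\) with \(a(k^\sharp,\slot)=0\). Put
\[
\rho(k,a)_{\alpha\beta\mu\kappa}=k_\alpha k_\mu a_{\beta\kappa}+k_\beta k_\kappa a_{\alpha\mu}-k_\alpha k_\kappa a_{\beta\mu}-k_\beta k_\mu a_{\alpha\kappa}.
\]
Choose a smooth spacelike Cauchy surface \(\Sigma'\) through \(p\), and choose the sign of \(k\) so that \(k(\nu)<0\). We claim that there are \(\gamma_\lambda\) in the complexification of \(\cS\), bounded at \(p\), for which the variation of \(\nabla^jR\) at \(p\) is
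\begin{equation}\label{eq:symbol}
-\tfrac12(i\lambda)^{j+2}\,k^{\otimes j}\otimes\rho(k,a)+O(\lambda^{j+1}),\qquad0\leq j\leq r.
\end{equation}

Adding \(k\otimes\zeta+\zeta\otimes k\) to \(a\), where \(\zeta(k^\sharp)=0\), preserves both \(\rho\) and the polarization conditions. In this way we can arrange that \(a(\nu,\slot)=0\). Choose \(\phi\) near \(p\) in \(\Sigma'\) with \(\phi(p)=0\) and \(d\phi(p)=k|_{T_p\Sigma'}\). Extend \(a\) as in Lemma~\ref{lem:wave}, take \(m\) large, and let \(\gamma_\lambda\) be a solution with data \(u_\lambda\) on \(\Sigma'\).

Use Gaussian coordinates \(g=-d\tau^2+h_\tau\) near \(p\). By solving ordinary differential equations in \(\tau\), we find a compactly supported vector field \(Z\), vanishing on \(\Sigma'\), such that adding \(\Lie_Zg\) makes \(\gamma_\lambda(\partial_\tau,\slot)=0\) near \(p\). Then \((\gamma_\lambda,\frac12\partial_\tau\gamma_\lambda)=u_\lambda\) at \(\tau=0\). The linearized evolution equation is
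\[
\partial_\tau^2\gamma_{ij}=\Delta\gamma_{ij}+\nabla_i\nabla_j\tr\gamma-\nabla_i(\dv\gamma)_j-\nabla_j(\dv\gamma)_i+\text{lower order terms},
\]
with spatial operators on the right. The trace and divergence terms do not contribute to leading order on \(ae^{i\lambda\phi}\). By induction, for \(j\leq r+2\) the tensor \(\partial_\tau^j\gamma_\lambda|_{\tau=0}\) has an expansion as in Lemma~\ref{lem:wave}, with leading term \((-i\lambda|d\phi|)^jae^{i\lambda\phi}\). Since \(k=d\phi-|d\phi|\,d\tau\) at \(p\), the spacetime derivatives satisfy
\[
\nabla^j\gamma_\lambda(p)=(i\lambda)^jk^{\otimes j}\otimes a+O(\lambda^{j-1}),\qquad j\leq r+2.
\]
The coordinate formula for the curvature tensor gives \eqref{eq:symbol}.

Call a polarization \emph{adapted} if \(k(X)\neq0\) and \(a(X,\slot)=0\). The variation of \(b\) involves only \(\gamma_\lambda(p)\), so for an adapted polarization \eqref{eq:symbol} yields
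\begin{equation}\label{eq:leading}
\dot\sigma_j(\gamma_\lambda,X)=-\tfrac12\bigl(i\lambda k(X)\bigr)^{j+2}\,a|_{E_X}+O(\lambda^{j+1}).
\end{equation}

The forms \(a|_{E_X}\) obtained in this way span \(S^2_0E_X\). For lightlike \(X\) this holds for any single \(k\) with \(k(X)\neq0\), because \(\{X,k^\sharp\}^\perp\) is isometric to \(E_X\). Otherwise take \(k^\sharp=\pm(X+e)\), where \(e\in X^\perp\) and \(g(e,e)=-g(X,X)\). The hyperplane \(H_e=\{X,e\}^\perp\) of \(E_X\) is positive definite, and \(a\) can be any trace-free form on \(H_e\), extended by zero. A form \(B\in S^2_0E_X\) orthogonal to all of these equals \(c(e)g\) on \(H_e\) for some number \(c(e)\). Any two of the hyperplanes intersect nontrivially, since \(\dim E_X\geq3\), so \(c\) is constant. Their union has nonempty interior, so \(B=cg\), and hence \(B=0\).

Suppose now that a nonzero functional \((B_0,\dots,B_r)\) annihilates the image of \(\cS\), and let \(j\) be the largest index with \(B_j\neq0\). Apply the functional to \(\dot\sigma(\gamma_\lambda,X)\), divide by \(\lambda^{j+2}\) and let \(\lambda\to\infty\). By \eqref{eq:leading}, \(B_j\) annihilates every adapted \(a\), which is a contradiction.
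\end{proof}

\section{Transversality}
We can now carry out the dimension count. We use the following elementary form of parametric transversality.

\begin{lem}\label{lem:sard}
Let \(s_t\), for \(t\) near \(0\) in \(\R^m\), be a smooth family of sections of a vector bundle whose rank exceeds the dimension of its base. Suppose that \(\partial_ts_t|_{t=0}\) is surjective at each point of a compact set \(P\). Then \(s_t\) has no zero in \(P\) for almost every small \(t\).
\end{lem}
\begin{proof}
Near \(\{0\}\times P\), the zero set of \((t,X)\mapsto s_t(X)\) is a submanifold of dimension less than \(m\). Its projection to \(\R^m\) has measure zero.
\end{proof}

\mainthm*
\begin{proof}
Since \(M_x\) varies with \(x\), we begin by labelling its tangent vectors. Identify \(TM_x|_\Sigma\) with \(\R\oplus T\Sigma\) using \(\nu\). Let \(\cI\) be the manifold of pairs \(l=(v,X)\) in a common fiber of \(\R\oplus T\Sigma\), with \(X\neq0\). Let \(\cD\subseteq\cC\times\cI\) be the set of \((x,l)\) for which the geodesic in \(M_x\) with initial velocity \(v\) exists on \([0,1]\). For such \((x,l)\), let \(X_x(l)\) be the parallel transport of \(X\) to the endpoint. Every inextendible timelike geodesic meets \(\Sigma\), so every nonzero tangent vector of \(M_x\) is of this form.

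Give \(\cC\) the compact-open topology. By Cauchy stability \(\cD\) is open, and so is the subset \(\cD^{\neq}\) where \(X_x(l)\) is not lightlike. For the same reason, the set of \((x,l)\) for which \(X_x(l)\) is \(r\)-nongeneric is closed in \(\cD\). Its lightlike part \(\mathfrak N^=\) is closed in \(\cD^=:=\cD\), and its remaining part \(\mathfrak N^{\neq}\) is closed in \(\cD^{\neq}\).

For \(*\in\{=,\neq\}\), write \(\cD^*\) as a countable union of products \(F\times L\) with \(F\) closed and \(L\) compact. The projection \(B\subseteq\cC\) of \(\mathfrak N^*\cap(F\times L)\) is closed, and \(\cC\setminus G\) is the union of these countably many sets. Hence \(G\) is a \(G_\delta\) set in the compact-open topology, and so also in the Whitney topology.

Fix one of the sets \(B\), and let \(x\in B\cap\cC_0\). We will show that \(x\) is a Whitney limit of data outside \(B\). Choose a relatively compact open set \(O\subseteq M_x\) containing the geodesic segments with labels in \(L\). For \(y\) near \(x\), let \(g_y\) be the metric on \(O\) given by Cauchy stability. There is a compact set \(P\subseteq P^*\) over \(O\) such that \(\sigma(g_y,\slot)\) has a zero in \(P\) for every \(y\in B\) near \(x\). In the lightlike case, take the part of \(P^=\) over a compact neighborhood of the endpoints. In the other case, take a compact neighborhood of the normalized vectors \(X_x(l)\), \(l\in L\).

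By Proposition~\ref{prop:surj} and compactness, there are \(\gamma_1,\dots,\gamma_m\in\cS\) such that the \(\dot\sigma(\gamma_i,X)\) span \((S^2_0E_X)^{r+1}\) for every \(X\in P\). Their data \(u_i\) on \(\Sigma\) are supported in a domain \(\Omega\), which we take so large that \(\cK(\Omega)=0\). Then \(V=0\), and Lemma~\ref{lem:reduction} gives a smooth family \(x_t\in\cC\) with \(\partial_{t_i}x_t|_{t=0}=u_i\) and \(x_t=x\) outside \(\Omega\). As explained in Appendix~\ref{app}, the corresponding metrics \(g_t\) on \(O\) can be chosen with \(\partial_{t_i}g_t|_{t=0}=\gamma_i\).

Over \(P^=\), the bundle \((S^2_0E)^{r+1}\) has rank
\[
(r+1)\frac{n(n-3)}2>2n-2
\]
by the choice of \(r\). Over \(P^{\neq}\) its rank is larger by \((r+1)(n-1)\), and so exceeds \(2n-1\). Lemma~\ref{lem:sard} gives arbitrarily small \(t\) for which \(\sigma(g_t,\slot)\) has no zero in \(P\). For these \(t\) we have \(x_t\notin B\).

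Thus each \(B\) is nowhere dense in \(\cC_0\) for the Whitney topology. As an open subset of a Baire space, \(\cC_0\) is a Baire space, so \(G\cap\cC_0\) is Whitney dense in \(\cC_0\). Now (a) and (b) follow from Theorem~\ref{thm:kids}.

For (c), the vacuum equations express the tensors \(\nabla^jR\), \(j\leq r\), at points of \(\Sigma\) as smooth functions of the \((r+2)\)-jet of \(x\). The jets which admit an \(r\)-nongeneric vector form a closed set, because the sphere of directions is compact. The data whose jets avoid it form a Whitney open set containing \(G\). For such data, every inextendible causal geodesic crosses \(\Sigma\) with a tangent vector which is not \(r\)-nongeneric, and so has generic tangent vectors nearby.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Openness in the \(C^{r+2}\)-topology follows from compactness of the spheres of directions, as in (c).

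For density, repeat the preceding proof in the space of all Lorentzian metrics, with nonzero tangent vectors as their own labels and \(g_t=g+\sum t_i\gamma_i\) for compactly supported \(\gamma_i\). This time we keep the traces in the definition of \(\sigma_j\). Proposition~\ref{prop:surj} is replaced by the following observation. Let \(X\in T_pM\) and \(\gamma=\phi^{j+2}a\), where \(\phi(p)=0\), \(d\phi(X)=1\) and \(a(X,\slot)=0\). Then \(\dot\sigma_i(\gamma,X)=0\) for \(i<j\), while \(\dot\sigma_j(\gamma,X)=-\frac12(j+2)!\,a|_{E_X}\) is an arbitrary symmetric form. The rank over \(P^=\) is now \((r+1)(n-1)(n-2)/2>2n-2\), and the rank over \(P^{\neq}\) is again larger by \((r+1)(n-1)\). This gives density in the \(C^\infty\)-topology.

Finally let \(g\) have no \(r\)-nongeneric vector. Cover \(M\) by compact sets \(C_i\) which have a locally finite family of compact neighborhoods \(C_i'\). Choose \(\varepsilon_i>0\) so that geodesics starting in \(C_i\) with auxiliary unit velocity stay in the interior of \(C_i'\) on \([0,\varepsilon_i]\). Each of these segments has a generic tangent vector. By compactness this remains true for all metrics sufficiently close to \(g\) in \(C^2(C_i')\). Imposing this for every \(i\) defines a Whitney \(C^2\)-neighborhood of \(g\).
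\end{proof}

\section{Optimality of the orders}\label{sec:optimal}
For \(n\geq7\) both theorems have \(r=0\). In the remaining dimensions we will construct \((r-1)\)-nongeneric vectors which survive all small perturbations.

\begin{prop}
Let \(n\leq6\).
\begin{itemize}
\item[(a)] With \(r\) as in Theorem~\ref{thm:all}, every \(n\)-manifold admitting a Lorentzian metric has a nonempty \(C^\infty\)-open set of metrics with a lightlike \((r-1)\)-nongeneric vector.
\item[(b)] With \(r\) as in Theorem~\ref{thm:main}, \(\Lambda=0\) and \(\Sigma\) a torus, there is a nonempty open set of \(x\in\cC\) such that \(M_x\) has a lightlike \((r-1)\)-nongeneric vector.
\end{itemize}
\end{prop}
\begin{proof}
Let \(\sigma'=(\sigma_0,\dots,\sigma_{r-1})\) over \(P^=\), with the traces kept in (a). In (b) the traces vanish by the vacuum equations. In both cases a zero of \(\sigma'\) therefore gives an \((r-1)\)-nongeneric vector.

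Let \(\eta=2\,du\,dv+\sum_{i=1}^{n-2}dy_i^2\) be the Minkowski metric, and let \(X=\partial_v\) at the origin. Suppose that \(g_t=\eta+t\gamma+O(t^2)\) near the origin and that \(\dot\sigma'(\gamma,\slot)\) has a transverse zero at \(X\). Then \(t^{-1}\sigma'(g_t,\slot)\) has a transverse zero for small \(t\neq0\), and this zero persists under perturbations of \(g_t\). We will construct such a \(\gamma\) as a sum \(\gamma^1+\gamma^2\).

\emph{Varying the direction.}
Let \(\omega=du\wedge dv\) and \(\omega'=dv\wedge dy_1\). Since \(\omega\wedge\omega'=0\), the tensor \(R_0=\omega\otimes\omega'+\omega'\otimes\omega\) has all the curvature symmetries. For lightlike \(X'=\partial_v+Z+O(|Z|^2)\), with \(Z\) in the span of the \(\partial_{y_i}\), its tidal form on \(E_{X'}\) is
\[
Z^\flat\otimes dy_1+dy_1\otimes Z^\flat+O(|Z|^2).
\]
The linear term and its trace-free part in (b) are injective in \(Z\). In (b), replace \(R_0\) by its Weyl part, which does not change the trace-free tidal forms of lightlike vectors. Let \(\gamma^1\) be a quadratic tensor with constant linearized curvature \(R_0\). It contributes an \((n-2)\)-dimensional space of derivatives to \(\dot\sigma_0\), and nothing to the other \(\dot\sigma_j\).

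\emph{Varying the point.}
Let \(f=(f_{ij})\) be a symmetric matrix of polynomials vanishing at the origin. In (b) assume also that \(\tr f=0\) and \(\Box f=0\). Choose a symmetric polynomial matrix \(\psi\), vanishing to fifth order, with \(\partial_v^4\psi=-2f\). In (b) we can take \(\tr\psi=0\) and \(\Box\psi=0\). Indeed, \(\partial_v\) is surjective on polynomial solutions of the wave equation: in each degree its dual is multiplication by a linear form modulo an irreducible quadratic form, which is injective. Put
\[
\gamma^2_{ij}=\partial_v^2\psi_{ij},\qquad\gamma^2_{ui}=-\partial_v\partial_j\psi_{ij},\qquad\gamma^2_{uu}=\partial_i\partial_j\psi_{ij},\qquad\gamma^2(\partial_v,\slot)=0.
\]
Then \(\dot\sigma_j(\gamma^2,\partial_v)=\partial_v^jf\) at every point. In (b), \(\gamma^2\) is trace-free, divergence-free and annihilated by \(\Box\), so it solves the linearized vacuum equations.

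For \(n=5,6\) we have \(r=1\). The rank of the bundle is \(6\) or \(10\) in (a) and \(5\) or \(9\) in (b), which is at most \((n-2)+n\). A linear \(f\) therefore supplies the missing directions. In the other cases take
\[
\begin{array}{lll}
\text{(a)},\ n=3,\ r=4:&&f_{11}=uv+v^2y_1+v^4,\\[2pt]
\text{(a)},\ n=4,\ r=2:&&f_{11}=v^2,\quad f_{12}=vy_1,\quad f_{22}=y_2+uv,\\[2pt]
\text{(b)},\ n=4,\ r=3:&&f_{11}=-f_{22}=vy_1+v^2y_2,\quad f_{12}=uv-y_1^2+v^3.
\end{array}
\]
In each case \(\partial_v^jf(0)=0\) for \(j<r\). The entries \(f_{1i}\) have zero differential at the origin, and the corresponding components of \(\dot\sigma_0\) are moved freely by varying the direction. Here \(\gamma^2\) does not interfere, since its linearized curvature vanishes at the origin. The remaining \(n\) independent entries of \((f,\dots,\partial_v^{r-1}f)\) have linearly independent differentials. Hence the zero is transverse. Any Lorentzian metric can be made flat near a point, so cutting off \(\gamma\) proves (a).

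\emph{Solving the constraints.}
Let \(\tilde w\) be the linearized data of \(\gamma\) on the slice \(\tau=0\), where \(\tau\) is Minkowski time. Let \(\chi\) equal \(1\) on the unit ball of \(\R^d\) and be supported in the ball of radius \(2\). The KIDs of the annulus between these balls extend to \(\R^d\), so they annihilate \(A(\chi\tilde w)\). With \(S\) from Lemma~\ref{lem:inverse} for the annulus, \(w=\chi\tilde w-SA(\chi\tilde w)\) is a compactly supported solution equal to \(\tilde w\) near the origin. Regard it as a solution on the flat torus \(\R^d/(10\Z)^d\) with data \((h,0)\).

By \eqref{eq:expand}, Proposition~\ref{prop:zero}(b) applies with \(w_0=(0,h)\), and we take \(w_1,\dots,w_m\) to vanish near the origin. By the implicit function theorem, \(Q\) has a regular zero \(\varepsilon w+\sum c_iw_i\) for some \(\varepsilon\neq0\). By Lemma~\ref{lem:regular}(b) it is tangent to a curve in \(\cC\). Near the origin, the first variation of the developments is \(\varepsilon\gamma+2c_0\tau h\) plus a Lie derivative of \(\eta\). Only \(\varepsilon\gamma\) contributes to the linearized curvature, so we obtain a transverse zero of \(\sigma'\). Cauchy stability now gives (b).
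\end{proof}

\appendix
\section{Initial data and their developments}\label{app}
We list the standard facts which were used above.

\subsection{KIDs}
The equation \(A^*(N,Y)=0\) gives \(\Lie_Yh=-2NK\) and expresses \(\nabla^2N\) linearly in \(N\), \(Y\) and \(\nabla Y\); see \cite[Section 5]{BCS}. Consequently \((N,\nabla N,Y,\nabla Y)\) is parallel for a smooth linear connection. Solutions on the interior of a domain are therefore smooth up to the boundary and are determined by their \(1\)-jet at one point. Along an exhaustion of \(\Sigma\) by domains, the dimension of \(\cK(\Omega)\) is eventually constant, and from then on all solutions extend to \(\Sigma\). Restriction to a spacelike Cauchy surface, \(\xi=N\nu+Y\), identifies the Killing fields of a globally hyperbolic vacuum spacetime with \(\ker A^*\) \cite{Moncrief,Hintz}.

\subsection{Cauchy stability}
The development \(M_x\) exists by \cite{CBG} and is foliated by smooth spacelike Cauchy surfaces \cite{BernalSanchez}. Let \(O\subseteq M_x\) be open and relatively compact. For \(y\in\cC\) near \(x\) in the compact-open topology, there are embeddings \(O\to M_y\), preserving time orientation and equal to the identity on \(O\cap\Sigma\), such that the pulled back metrics \(g_y\) converge smoothly to \(g\) as \(y\to x\). A compact spacelike Cauchy surface in \(O\) is mapped to a Cauchy surface when \(y\) is close to \(x\). For a smooth finite-dimensional family \(x_t\), the metrics \(g_t\) can be chosen to depend smoothly on \(t\). These statements come from the wave gauge reduction; see \cite[Chapter 7]{HawkingEllis} and \cite{Ringstrom}.

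\subsection{The linearized equations}
Every compactly supported solution of the linearized constraints on a spacelike Cauchy surface is induced by a solution of the linearized vacuum equations with spatially compact support \cite[Section 3]{Hintz}. Its data on any other Cauchy surface are again compactly supported. On a globally hyperbolic region, two solutions with the same data differ by a tensor \(\Lie_Zg\), as one sees by putting their difference in wave gauge.

In particular, suppose that \(\partial_{t_i}x_t|_{t=0}\) is induced by \(\gamma_i\). Applying Cauchy stability on a larger set, we get \(\partial_{t_i}g_t|_{t=0}=\gamma_i+\Lie_{Z_i}g\) near the closure of \(O\). The \(Z_i\) can be taken to vanish on \(\Sigma\). Composing the embeddings with the flows of the \(-Z_i\) arranges that \(\partial_{t_i}g_t|_{t=0}=\gamma_i\) on \(O\).

\subsection{Topologies}
The compact-open \(C^\infty\)-topology is that of uniform convergence of all derivatives on compact sets. It is separable and metrizable. The Whitney \(C^k\)-topology has as a basis the sets of sections whose \(k\)-jets lie in a given open subset of the jet bundle. The Whitney \(C^\infty\)-topology is generated by these sets for all \(k\), and is finer than the compact-open topology. Smooth convergence of sections which agree outside a fixed compact set implies Whitney convergence. A set of smooth maps which is closed in the compact-open topology is a Baire space in the Whitney \(C^\infty\)-topology \cite[Chapter 2, Section 4]{Hirsch}. This applies to \(\cC\) and to the space of Lorentzian metrics.

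\end{document}
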